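\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}}
\newcommand{\eop}{\hfill$\blacksquare$}
\begin{document}
\title{\textbf{The descending chain condition for stringy $E$-functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the local stringy $E$-functions of log terminal singularities of fixed dimension and index do not satisfy the descending chain condition. There are infinite strictly decreasing sequences for pairs with smooth underlying variety from dimension 3 on, for varieties of index 3 from dimension 4 on, and for terminal hypersurfaces from dimension 5 on. The first two come from a sign rule for families of Newton nondegenerate hypersurfaces. On the other hand, we prove the descending chain condition in every dimension for toric pairs and for quotient singularities, with no bound on the index.
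\end{abstract}

\section{Introduction}

\pt{1.1.} Let $x$ be a closed point of a Kawamata log terminal (klt) pair $(X,\Delta)$ of dimension $d$ over $\C$. The contribution of $x$ to Batyrev's stringy $E$-function \cite{Ba98,Ba99} gives a series $E_x(X,\Delta)$ in decreasing rational powers of a variable $q$. Such series are totally ordered by comparing leading terms. The degree of $E_x(X,\Delta)$ is $d$ minus the minimal log discrepancy at $x$. So the descending chain condition (DCC) for the series $E_x$ of a class of singularities is a refinement of the ascending chain condition for their minimal log discrepancies, which was conjectured by Shokurov.

\pt{1.2.} This refinement has come up in two contexts. Stringy invariants decrease along the minimal model program, and Takahashi studied their DCC for that reason, with positive results for toric varieties of small dimension \cite{Ta}. Carvajal-Rojas and Yasuda proved that stringy motives also decrease along Galois quasi-\'etale covers. They thereby reduced the finiteness of the \'etale fundamental group of klt singularities in arbitrary characteristic to a DCC property, which they verified for surfaces \cite{CY}. Both papers lead to the following problem.

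\medskip\noindent\textsl{Fix $d$ and $r$. Do the series $E_x(X,\Delta)$, with $\dim X=d$ and $r(K_X+\Delta)$ Cartier, satisfy the DCC?}

\medskip\noindent Our main result is that they do not, as soon as $d\geq 3$. For $n\geq 1$ put
\[ F_n=y\,(y-x^2+xs^n)\in\C[x,y,s]. \]

\pt{1.3. Theorem.} \textsl{In each of the following sequences the singularities are klt, and the series $E_{\mathbf 0}$ at the origin is strictly decreasing in $n\geq 1$.}
\begin{itemize}
\item[(1)] \textsl{The three-dimensional pairs $(\C^3,c\cdot\mathrm{div}\,F_n)$, for any fixed rational number $c$ with $0<c<1/2$.}
\item[(2)] \textsl{The fourfolds of index $3$
\[ \{F_n(x,y,s)+z_1^3+z_2^3=0\}/\mu_3, \]
where $\mu_3$ acts with weight $1$ on $z_1,z_2$ and trivially on $x,y,s$.}
\item[(3)] \textsl{The isolated terminal fivefold singularities $\{x_1^2+\cdots+x_5^2+s^{2n}=0\}$.}
\end{itemize}
\textsl{Hence the DCC fails for pairs of fixed index in every dimension $\geq 3$, for varieties of fixed index in every dimension $\geq 4$, and for Gorenstein terminal varieties in every dimension $\geq 5$.}

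\medskip\noindent In contrast, toric and quotient singularities satisfy the DCC in all dimensions, even if the index is allowed to vary.

\pt{1.4. Theorem.} \textsl{Fix a dimension $d$.}
\begin{itemize}
\item[(1)] \textsl{Let $\mathcal B\subset[0,1)\cap\Q$ satisfy the DCC. Then so do the series $E_x(X,\Delta)$ of all $d$-dimensional toric pairs with coefficients in $\mathcal B$.}
\item[(2)] \textsl{The series $E_x(X)$ of all $d$-dimensional quotient singularities satisfy the DCC.}
\end{itemize}

\pt{1.5.} The proof of Theorem 1.3 starts from a sum over lattice points for the stringy $E$-function of a nondegenerate hypersurface, in the style of Denef and Hoornaert \cite{DH} and of Schepers and Veys \cite{SV}. When one vertex of the Newton polyhedron is moved away from the origin, the change in this sum factors completely and its sign can be read off (Theorem 4.4). Theorem 1.4 strengthens the ascending chain condition for minimal log discrepancies of toric and quotient singularities \cite{Bo,Am}. As in those papers and in the work of Lawrence \cite{La}, the proof passes to a limit of finite groups. We do not decide the case of threefolds without boundary.

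\pt{1.6.} Section 2 contains elementary facts on ordered series and on limits of groups. In Section 3 we recall the definition of $E_x$. Nondegenerate hypersurfaces are treated in Section 4, which ends with the proof of Theorem 1.3. Theorem 1.4 is proved in Section 5.

\section{Preliminaries}

\pt{2.1.} Let $\mathcal R$ be the ring of formal series $\sum_{r\in\Q}c_rq^r$ with $c_r\in\Z$ such that, for every $r_0$, only finitely many $c_r$ with $r\geq r_0$ are nonzero. A nonzero series has a degree and a leading coefficient, and we call it \textit{positive} if that coefficient is positive. This makes $\mathcal R$ a totally ordered ring. For $a>0$ we read $1/(q^a-1)$ as the positive element $\sum_{k\geq1}q^{-ka}$.

A family in $\mathcal R$ is \textit{summable} if, for every $r_0$, only finitely many of its members have degree $\geq r_0$. Such a family can be summed in any order, and its sum is nonnegative if all members are.

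\pt{2.2.} A subset of a totally ordered set satisfies the \textit{DCC} if it contains no infinite strictly decreasing sequence. We use the following result of Neumann \cite{Ne}: if a set of positive elements of a totally ordered abelian group satisfies the DCC, then so does the set of its finite sums.

\pt{2.3. Lemma.} \textsl{Let $G_1,G_2,\ldots$ be finite subgroups of a compact Lie group $K$. After passing to a subsequence and conjugating each $G_i$ in $K$, there is a closed subgroup $G\subset K$ that contains all $G_i$ and is their limit in the Hausdorff metric. The identity component of $G$ is a torus.}

\pf{Proof.} The closed subgroups of $K$ form a compact space for the Hausdorff metric, so a subsequence converges to a closed subgroup $G$. By a theorem of Montgomery and Zippin \cite{MZ}, for each neighbourhood $W$ of the identity, every subgroup lying sufficiently close to $G$ is conjugated into $G$ by an element of $W$. This gives the first statement.

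By Jordan's theorem the $G_i$ have abelian subgroups of bounded index. A limit point of these is a closed abelian subgroup of finite index in $G$, so it contains the identity component. \eop

\pt{2.4.} For a lattice $N$ with $\Z^k\subset N\subset\Q^k$ and for $\mathbf a\in\Q_{>0}^k$ we put
\[ P(N,\mathbf a)=\sum_{v\in N\cap\R_{>0}^k}q^{-\mathbf a\cdot v}\in\mathcal R . \]

\pt{Proposition.} \textsl{Fix $k\geq1$ and a set $\mathcal A\subset\Q_{>0}$ with no infinite strictly increasing sequence. The series $P(N,\mathbf a)$, with $N$ arbitrary and $\mathbf a\in\mathcal A^k$, satisfy the DCC.}

\pf{Proof.} Suppose that $P_i=P(N_i,\mathbf a_i)$ is strictly decreasing. Passing to a subsequence, we may assume that every coordinate of $\mathbf a_i$ is nonincreasing in $i$. We may also assume that the groups $N_i/\Z^k\subset\R^k/\Z^k$ satisfy the conclusion of Lemma 2.3. Let $\Gamma\subset\R^k$ be the inverse image of their limit. Its identity component $V$ is a linear subspace.

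If $V=0$, then $N_i=\Gamma$ for large $i$. Comparing term by term gives $P_{i+1}\geq P_i$, a contradiction.

Let $V\neq0$. Choose $v\in N_1\cap\R_{>0}^k$ with $\mu=\mathbf a_1\cdot v$ minimal, so that $P_1$ has degree $-\mu$. Choose $\rho>0$ such that the ball of radius $\rho$ around $v$ lies in $\R_{>0}^k$. The set
\[ \{v+w\mid w\in V,\ \|w\|<\rho,\ \mathbf a_i\cdot w\leq0\} \]
contains an open ball of radius $\rho/2$ in $v+V$. Since $v+V$ is a component of $\Gamma$ and the $N_i$ converge to $\Gamma$, the number of points of $N_i$ in this set tends to infinity. Each such point $v'$ satisfies
\[ \mathbf a_i\cdot v'\leq\mathbf a_i\cdot v\leq\mu . \]
So for large $i$ the series $P_i$ has either a larger degree than $P_1$, or the same degree and a larger leading coefficient. This is again a contradiction. \eop

\section{Local stringy $E$-functions}

\pt{3.1.} For a complex variety $Z$ we write $[Z]\in\mathcal R$ for its Hodge--Deligne polynomial evaluated at $u=v=q^{1/2}$. It is additive for stratifications and multiplicative for products, and $[\C]=q$. All Hodge--Deligne polynomials in our computations are polynomials in $uv$, so the sign convention for odd weights plays no role.

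Eliminating $t_r$ and using induction, one finds
\begin{align}
\bigl[\{t\in(\C^*)^r\mid 1+t_1+\cdots+t_r=0\}\bigr]&=\frac{(q-1)^r-(-1)^r}{q}\qquad(r\geq0),\label{one}\\
\bigl[\{t\in(\C^*)^r\mid t_1+\cdots+t_r=0\}\bigr]&=\frac{(q-1)^r+(q-1)(-1)^r}{q}\qquad(r\geq1).\label{two}
\end{align}

\pt{3.2.} A \textit{pair} $(X,\Delta)$ consists of a normal variety and an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. Let $\pi:Y\to X$ be a resolution. Let $\sum_{i\in I}D_i$ be a simple normal crossings divisor on $Y$ containing the exceptional locus and the strict transform of the support of $\Delta$. Write
\[ K_Y+\sum_{i\in I}(1-a_i)D_i=\pi^*(K_X+\Delta). \]
The pair is \textit{klt} if all log discrepancies $a_i$ are positive. For $J\subset I$, let $D_J^\circ$ be the set of points that lie on $D_j$ exactly for $j\in J$.

\pt{Definition} \cite{Ba98,Ba99}\textbf{.} The \textit{local stringy $E$-function} of a klt pair at a closed point $x$ is
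\[ E_x(X,\Delta)=\sum_{J\subset I}\,[D_J^\circ\cap\pi^{-1}(x)]\prod_{j\in J}\frac{q-1}{q^{a_j}-1}\in\mathcal R . \]
It is independent of all choices. We omit $\Delta$ if it is zero. The definition gives
\begin{equation}\label{prod}
E_{(x,0)}(X\times\C,\Delta\times\C)=E_x(X,\Delta).
\end{equation}

\pt{3.3.} We need two known formulas.
\begin{itemize}
\item[(1)] Let $(X,\Delta)$ be an affine toric pair, given by a $d$-dimensional cone $\sigma$ in a lattice $N$ of rank $d$, and let $x$ be the fixed point. Let $a$ be the linear function whose value on the primitive generator of a ray is $1-b$, where $b<1$ is the corresponding coefficient of $\Delta$. Then \cite{Ba98,Ba99}
\[ E_x(X,\Delta)=(q-1)^d\sum_{v\in N\cap\,\mathrm{int}\,\sigma}q^{-a(v)}. \]
\item[(2)] For $g\in U(d)$ with eigenvalues $e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_d}$, where $0<\theta_j\leq1$, put $a(g)=\theta_1+\cdots+\theta_d$. If $G\subset U(d)$ is finite and contains no reflections, then the McKay correspondence \cite{Ba99,DL} gives
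\[ E_{\mathbf 0}(\C^d/G)=\sum_{[g]}q^{\,d-a(g)}, \]
where the sum runs over the conjugacy classes of $G$.
\end{itemize}

\section{Nondegenerate singularities}

\pt{4.1.} Let $\Z^m\subset N\subset\Q^m$ be a lattice in which the standard basis vectors are primitive, and let $M$ be its dual. Let $U$ be the toric variety of the cone $\R_{\geq0}^m$. Denote its torus by $T$, its fixed point by $\mathbf 0$ and its invariant prime divisors by $U_1,\ldots,U_m$. Fix $B=\sum b_iU_i$ with rational $b_i\in[0,1)$.

Let $f=\sum c_\alpha\chi^\alpha$ be a nonzero regular function on $U$ with $f(\mathbf 0)=0$. For $v\in\R_{\geq0}^m$, let $m_f(v)$ be the minimum of $\langle\alpha,v\rangle$ over the exponents of $f$, and let $f_v$ be the sum of the terms that attain it. Put
\[ Z_v=\{f_v=0\}\subset T,\qquad a(v)=\sum_{i=1}^m(1-b_i)v_i-m_f(v). \]
We call $f$ \textit{nondegenerate} if all schemes $Z_v$ are smooth. This holds if the exponents of $f$ are linearly independent, because then $f_v$ has no critical point on $T$. We call $f$ \textit{admissible} if
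\begin{itemize}
\item[(1)] $f$ is nondegenerate,
\item[(2)] $X=\{f=0\}$ is a normal variety that meets $T$, and $X\cap\mathrm{Sing}\,U$ has codimension at least $2$ in $X$,
\item[(3)] $a(v)>0$ for all nonzero $v\in\R_{\geq0}^m$.
\end{itemize}

For canonical hypersurfaces in affine space, the next formula is due to Schepers and Veys \cite[Cor.~3.2]{SV}, following \cite{DH}. We need it in the presence of a boundary and a finite quotient, so we include the proof.

\pt{4.2. Proposition.} \textsl{If $f$ is admissible, then $(X,B|_X)$ is klt and}
\[ E_{\mathbf 0}(X,B|_X)=\sum_{v\in N\cap\R_{>0}^m}[Z_v]\,q^{-a(v)}. \]

\pf{Proof.} The family on the right is summable by 4.1~(3). Subdivide $\R_{\geq0}^m$ into unimodular cones on which $m_f$ is linear, and let $\pi:U'\to U$ be the associated morphism. Let $v_j$ be the primitive generators of the rays and $D_j\subset U'$ the corresponding divisors.

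By nondegeneracy, the strict transform $X'$ of $X$ is smooth and transversal to all orbits. Moreover, if $v$ lies in the relative interior of a cone $\delta$ with orbit $O_\delta$, then
\[ Z_v\cong(X'\cap O_\delta)\times(\C^*)^{\dim\delta}. \]
We have
\[ K_{U'}+X'+\sum_j\bigl(1-a(v_j)\bigr)D_j=\pi^*(K_U+X+B). \]
By 4.1~(2), adjunction gives $(K_U+X)|_X=K_X$. So every component of $D_j\cap X'$ has log discrepancy $a(v_j)>0$ for $(X,B|_X)$.

The fibre $\pi^{-1}(\mathbf 0)$ is the union of those $O_\delta$ for which the relative interior $\delta^\circ$ lies in $\R_{>0}^m$. In Definition 3.2 such a cone contributes
\[ [X'\cap O_\delta]\prod_{v_j\in\delta}\frac{q-1}{q^{a(v_j)}-1}=\sum_{v\in N\cap\delta^\circ}[Z_v]\,q^{-a(v)}. \]
Summing over $\delta$ gives the formula. \eop

\pt{4.3.} Now let $m=d+1$ and $N=N'\times\Z$. Denote the last coordinate function by $s$ and assume that $b_{d+1}=0$. Let $M'$ be the dual of $N'$. We consider functions
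\[ f_n=\pm\chi^{\alpha_1}\pm\cdots\pm\chi^{\alpha_d}+\chi^{\alpha_0}s^n\qquad(n\geq1), \]
with fixed signs and fixed $\alpha_0,\ldots,\alpha_d\in M'$, such that
\begin{itemize}
\item[(1)] $\alpha_1-\alpha_0,\ldots,\alpha_d-\alpha_0$ is a basis of $M'$,
\item[(2)] the dual basis $w_1,\ldots,w_d$ of $N'$ lies in $\R_{\geq0}^d$,
\item[(3)] every $f_n$ is admissible.
\end{itemize}
Write $E_n$ for the local stringy $E$-function at $\mathbf 0$ of the pair defined by $f_n$ and $B$. On $\R^d$ define the linear function
\[ \lambda(v)=\sum_{i=1}^d(1-b_i)v_i-\langle\alpha_0,v\rangle , \]
and put
\[ \lambda_i=\lambda(w_i),\qquad w=w_1+\cdots+w_d,\qquad \kappa=\lambda_1+\cdots+\lambda_d-1 . \]
Then $w\in\R_{>0}^d$ and $\lambda_i=a(w_i,0)>0$. For $f_n$ we have $a(nw,1)=1+n\kappa$. This is positive for all $n$, so $\kappa\geq0$.

\pt{4.4. Theorem.} \textsl{In the situation of 4.3 we have
\[ E_n-E_{n+1}=-C_n\prod_{i=1}^d\frac{q-q^{\lambda_i}}{q^{\lambda_i}-1}, \]
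where $C_n$ is the positive series
\[ C_n=(q-1)(1-q^{-\kappa-1})\sum_{k\geq1}\ \sum_{nk\leq j<(n+1)k}q^{-k-\kappa j}. \]
In particular, the sequence $E_n$ is strictly decreasing if no $\lambda_i$ equals $1$ and an odd number of them are larger than $1$.}

\pf{Proof.} Write $v\in N'$ as $\sum e_iw_i$. For an integer $j\geq0$ put
\[ e=\min(e_1,\ldots,e_d,j),\qquad J=\{i\mid e_i=e\}. \]
Let $\varepsilon=1$ if $e=j$, and $\varepsilon=0$ otherwise. Define
\[ \varphi_j(v)=\Bigl[\Bigl\{t\in(\C^*)^d\Bigm|\varepsilon+\sum_{i\in J}t_i=0\Bigr\}\Bigr]\,q^{\,e-\lambda(v)}. \]
By 4.3~(1), the functions $t_i=\pm\chi^{\alpha_i-\alpha_0}s^{-n}$ and $s$ are coordinates on $T$. So the term of $(v,k)$ in Proposition 4.2 for $f_n$ is $(q-1)q^{-k}\varphi_{nk}(v)$. Hence
\begin{equation}\label{En}
E_n=(q-1)\sum_{k\geq1}q^{-k}\Phi(nk),\qquad\text{where }\ \Phi(j)=\sum_{v\in N'\cap\R_{>0}^d}\varphi_j(v).
\end{equation}

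Let $R=\sum_i\Z_{\geq0}w_i$. The values $\varphi_j(v)$ and $\varphi_{j+1}(v)$ agree unless $v\in jw+R$. For $j\geq1$ the set $jw+R$ lies in $\R_{>0}^d$ by 4.3~(2). Furthermore
\begin{equation}\label{scale}
\varphi_{j+l}(jw+v)=q^{-\kappa j}\varphi_l(v)\qquad(j,l\geq0).
\end{equation}
It follows that
\begin{equation}\label{diff}
\Phi(j)-\Phi(j+1)=q^{-\kappa j}D\quad(j\geq1),\qquad\text{where }\ D=\sum_{v\in R}\bigl(\varphi_0(v)-\varphi_1(v)\bigr).
\end{equation}

It remains to compute $D$. Put $\beta_i=(q-1)/(q^{\lambda_i}-1)$, so that $q-1+\beta_i=q^{\lambda_i}\beta_i$. We sort the points of $R$ by the set $J$ of indices with $e_i=0$. Formula \eqref{one} gives
\begin{align*}
S:=\sum_{v\in R}\varphi_0(v)&=\sum_{J}\frac{(q-1)^{|J|}-(-1)^{|J|}}{q}\prod_{i\notin J}\beta_i\\
&=q^\kappa\prod_i\beta_i-\frac1q\prod_i(\beta_i-1).
\end{align*}
By \eqref{scale}, the sum of $\varphi_1$ over $w+R$ is $q^{-\kappa}S$. By \eqref{two}, its sum over the rest of $R$ is
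\begin{align*}
S'&:=\sum_{J\neq\emptyset}\frac{(q-1)^{|J|}+(q-1)(-1)^{|J|}}{q}\prod_{i\notin J}\beta_i\\
&\phantom{:}=(q^\kappa-1)\prod_i\beta_i+\frac{q-1}{q}\prod_i(\beta_i-1).
\end{align*}
Therefore
\[ D=(1-q^{-\kappa})S-S'=-(1-q^{-\kappa-1})\prod_i(\beta_i-1). \]
Since $\beta_i-1=(q-q^{\lambda_i})/(q^{\lambda_i}-1)$, the formula of the theorem follows from \eqref{En} and \eqref{diff}. Finally, $q-q^{\lambda_i}$ is positive for $\lambda_i<1$ and negative for $\lambda_i>1$. \eop

\pt{4.5.} The next result removes a boundary with coefficient $1/3$ at the cost of one dimension. We write $|v|$ for the sum of the coordinates of $v$, and $p=q^{1/3}$.

\pt{Proposition.} \textsl{Let $F\in\C[x_1,\ldots,x_k]$ be nonzero, with linearly independent exponents. Assume that $m_F(v)<3|v|$ for all nonzero $v\in\R_{\geq0}^k$. Put
\[ X_F=\{F+z_1^3+z_2^3=0\}/\mu_3, \]
where $\mu_3$ acts with weight $1$ on $z_1,z_2$ and trivially on the $x_i$. Then $X_F$ and $(\C^k,\frac13\mathrm{div}\,F)$ are klt, $X_F$ has index $3$, and}
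\[ E_{\mathbf 0}(X_F)=(1+p)^3\,E_{\mathbf 0}\bigl(\C^k,\tfrac13\mathrm{div}\,F\bigr)-3p(1+p+p^2). \]

\pf{Proof.} We apply Proposition 4.2 twice. For $v\in\Z_{>0}^k$ we use the abbreviations
\[ \nu=m_F(v)\geq1,\qquad H=[\{F_v=0\}\subset(\C^*)^k],\qquad H'=(q-1)^k-H . \]

First, the pair is isomorphic to the hypersurface $\{F+u=0\}\subset\C^{k+1}$ with the boundary $\frac13\{u=0\}$. Here
\[ a(v,j)=|v|+\tfrac23j-\min(m_F(v),j)\geq|v|-\tfrac13m_F(v), \]
and $a(0,j)=\frac23j$. So $F+u$ is admissible. The class $[Z_{(v,j)}]$ equals $0$, $H'$ or $(q-1)H$ for $j<\nu$, $j=\nu$ or $j>\nu$ respectively. Summing over $j$ gives
\begin{equation}\label{pair}
E_{\mathbf 0}\bigl(\C^k,\tfrac13\mathrm{div}\,F\bigr)=\sum_{v\in\Z_{>0}^k}q^{-|v|}p^\nu\Bigl(H'+\frac{q-1}{p^2-1}H\Bigr).
\end{equation}

Secondly, $X_F$ is defined by $f=F+z_1^3+z_2^3$ for the lattice $\Z^k\times\bigl(\Z^2+\Z(\frac13,\frac13)\bigr)$ and $B=0$. The hypersurface $\{f=0\}\subset\C^{k+2}$ is irreducible. Outside the locus $z_1=z_2=0$, which has codimension $2$ in it, it is smooth and $\mu_3$ acts freely. This proves 4.1~(2). The group acts with weight $2$ on the residue form, so the index is $3$. For a vector $(v,c)$ put $j=3\min(c_1,c_2)$. Then $|c|\geq\frac23j$, and 4.1~(3) follows as before.

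The positive lattice vectors $c$ are
\[ (j/3,\,j/3),\qquad(j/3+l,\,j/3),\qquad(j/3,\,j/3+l)\qquad(j,l\in\Z_{>0}). \]
In the torus coordinates $u=z_1^3$ and $\rho=z_2/z_1$, the initial form of $z_1^3+z_2^3$ is $u\gamma(\rho)$, with $\gamma=1+\rho^3$, $\rho^3$ and $1$ respectively. Fix $j$, and give these vectors the weights $1$, $q^{-l}$ and $q^{-l}$. The weighted sum of the classes of $\{\gamma=0\}\subset\C^*$ is then $3$. The weighted sum of the classes of $\{\gamma\neq0\}\subset\C^*$ is $(q-4)+2=q-2$.

So the terms of Proposition 4.2 with given $v$ and $j$ add up to $q^{-|v|}$ times
\[ \begin{cases}
3(q-1)(H+H')\,p^{j}&\text{if } j<\nu,\\
\bigl((q-2)H'+3(q-1)H\bigr)\,p^{\nu}&\text{if } j=\nu,\\
(q^2-1)H\,p^{3\nu-2j}&\text{if } j>\nu.
\end{cases} \]
Now sum over $j$, using $(q-1)\sum_{1\leq j<\nu}p^j=(1+p+p^2)(p^\nu-p)$. The coefficient of $H'p^\nu$ becomes
\[ 3(1+p+p^2)+q-2=(1+p)^3, \]
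and the coefficient of $Hp^\nu$ becomes
\[ 3(1+p+p^2)+3(q-1)+\frac{q^2-1}{p^2-1}=(1+p)^3\,\frac{q-1}{p^2-1}. \]
The remaining term is $-3p(1+p+p^2)(q-1)^k$. Since $\sum_vq^{-|v|}=(q-1)^{-k}$, comparison with \eqref{pair} ends the proof. \eop

\pt{4.6.} \textit{Proof of Theorem 1.3.} (1) We use 4.3 with $N'=\Z^3$, variables $x,y,y'$ and
\[ f_n=y-y'-x^2+xs^n,\qquad B=c\,\{y=0\}+c\,\{y'=0\}. \]
Eliminating $y'$ identifies the associated pair with $(\C^3,c\cdot\mathrm{div}\,F_n)$. The exponents of $f_n$ are linearly independent. We have $m_{f_n}(v)\leq\frac12(v_y+v_{y'})$ and $1-c>\frac12$. Hence $f_n$ is admissible.

The characters $\chi^{\alpha_i-\alpha_0}$ are $y/x$, $y'/x$ and $x$. They form a basis of $M'$, with dual basis
\[ w_1=(0,1,0),\qquad w_2=(0,0,1),\qquad w_3=(1,1,1). \]
As $\lambda(v)=(1-c)(v_y+v_{y'})$, we find
\[ \lambda_1=\lambda_2=1-c<1,\qquad\lambda_3=2-2c>1. \]
By Theorem 4.4 the sequence is strictly decreasing.

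\medskip\noindent(2) The exponents of $F_n=y^2-x^2y+xys^n$ are linearly independent, and $m_{F_n}(v)\leq2v_y$. So the statement follows from Proposition 4.5 and from (1) with $c=1/3$.

\medskip\noindent(3) These are singularities of type $A_{2n-1}$, whose stringy $E$-functions were computed in \cite{Sc}. We recall what is needed. Blowing up the singular point $n$ times gives a log resolution. Its exceptional divisors $D_1,\ldots,D_n$ form a chain and have log discrepancies $a_j=3j+1$. Consecutive divisors meet in a smooth quadric threefold, of class $Q=1+q+q^2+q^3$.

For $j<n$, the divisor $D_j$ is the blow-up of the projective cone over this quadric in its vertex. The last divisor $D_n$ is a smooth quadric fourfold, of class $qQ+q^2+1$. When $n$ is replaced by $n+1$, the class $[D_{\{n\}}^\circ]$ therefore drops by $q^2+1$, and two new strata of classes $Q$ and $q^4+q^2$ appear. With $\beta_j=(q-1)/(q^{3j+1}-1)$ we get
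\[ E_n-E_{n+1}=(q^2+1)\beta_n-Q\,\beta_n\beta_{n+1}-(q^4+q^2)\beta_{n+1}. \]
The three terms have degrees $2-3n$, $-6n$ and $1-3n$. So the difference is positive.

\medskip\noindent The last sentence of the theorem follows from \eqref{prod}. \eop

\section{Toric and quotient singularities}

\pt{5.1.} \textit{Proof of Theorem 1.4} (1). We may assume that $0\in\mathcal B$. Near any point, a toric pair is the product of a torus and an affine toric pair with a fixed point. By \eqref{prod} we may therefore assume that we are in the situation of 3.3~(1).

Triangulate $\sigma$ without adding rays. The interior of $\sigma$ is then a finite disjoint union of relative interiors of simplicial cones of dimensions $k\leq d$. In each of them take the primitive ray generators as a basis. Then $(q-1)^{-d}E_x(X,\Delta)$ becomes a finite sum of series $P(N,\mathbf a)$ as in 2.4, where the coordinates of $\mathbf a$ lie in $\{1-b\mid b\in\mathcal B\}$. These series are positive and satisfy the DCC by Proposition 2.4. By 2.2, so do their finite sums. \eop

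\pt{5.2.} \textit{Proof of Theorem 1.4} (2). Suppose that $G_i\subset U(d)$ are finite groups without reflections such that $E_i=E_{\mathbf 0}(\C^d/G_i)$ is strictly decreasing. By Lemma 2.3 we may assume that all $G_i$ lie in a closed subgroup $G$ and converge to it. The identity component $T$ of $G$ is a torus.

For $g\in G$, let $C_g$ be the centraliser of $g$ in $T$ and $C_g^0$ its identity component. These groups depend only on $gT$. Since $g$ acts on $T$ with finite order, the homomorphism
\[ T\times C_g^0\to T,\qquad(t,z)\mapsto(g^{-1}tg)\,t^{-1}z, \]
is surjective, and hence open. In other words,
\begin{equation}\label{open}
T\times C_g^0\to gT,\qquad(t,z)\mapsto t\,(gz)\,t^{-1},
\end{equation}
is a surjective open map. Call $g$ \textit{rigid} if $C_g$ is finite. This property is invariant under conjugation in $G$. Using 3.3~(2), write $E_i=R_i+S_i$, where $R_i$ is the sum over the rigid conjugacy classes of $G_i$ and $S_i$ is the sum over the others.

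\medskip\noindent We first show that $R_i$ takes only finitely many values. Let $g\in G_i$ be rigid. By \eqref{open}, all elements of $gT$ are conjugate in $G$, so the function $a$ is constant on $gT$. Put $A_i=G_i\cap T$. The number of $A_i$-conjugacy classes in $G_i\cap gT=gA_i$ is the order of the cokernel of the endomorphism $t\mapsto(g^{-1}tg)t^{-1}$ of $A_i$. This equals the order of the kernel, which is at most $|C_g|$. As $G$ has finitely many components, the claim follows.

Passing to a subsequence, we may assume that $R_i$ is constant. Then $S_i$ is strictly decreasing, and in particular $S_1\neq0$.

\medskip\noindent Choose a nonrigid $g\in G_1$ with $\mu=a(g)$ minimal, so that $S_1$ has degree $d-\mu$. Diagonalise $g$ and $C_g^0$ simultaneously. Then $C_g^0=\exp(2\pi\sqrt{-1}\,V)$ for a nonzero vector space $V$ of real diagonal matrices. For $w\in V$ put $g_w=g\exp(2\pi\sqrt{-1}\,w)$. Since the numbers $\theta_j$ of $g$ are positive, all sufficiently small $w$ satisfy
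\[ a(g_w)\leq a(g)+\mathrm{tr}\,w . \]
So there is a nonempty bounded open set $O\subset V$ on which $a(g_w)\leq\mu$.

Let $l$ be an integer larger than the leading coefficient of $S_1$. Only finitely many $w\in O$ give the same characteristic polynomial of $g_w$. Hence we can choose nonempty open sets $O_1,\ldots,O_l\subset O$ that give pairwise disjoint sets of characteristic polynomials. By \eqref{open}, the $T$-conjugates of the elements $g_w$ with $w\in O_j$ form a nonempty open subset of $gT$. For large $i$ the group $G_i$ meets each of these $l$ open sets. It then has at least $l$ nonrigid conjugacy classes on which $a\leq\mu$. This gives $S_i>S_1$, a contradiction. \eop

\pt{5.3. Concluding remarks.}
\begin{itemize}
\item[(1)] Theorem 1.3 leaves open the DCC for klt threefolds without boundary, and for Gorenstein canonical fourfolds.
\item[(2)] The sequences of Theorem 1.3 are not obtained by flips or by quasi-\'etale covers. So they contradict neither the termination of flips nor the finiteness of local fundamental groups. They show that a proof of either statement by a chain condition for stringy invariants must use more than a bound on the dimension and the index.
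\end{itemize}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Am} F.~Ambro, \textit{The set of toric minimal log discrepancies}, Cent. Eur. J. Math. \textbf{4} (2006), 358--370.
\bibitem{Ba98} V.~Batyrev, \textit{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.
\bibitem{Ba99} V.~Batyrev, \textit{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.
\bibitem{Bo} A.~Borisov, \textit{Minimal discrepancies of toric singularities}, Manuscripta Math. \textbf{92} (1997), 33--45.
\bibitem{CY} J.~Carvajal-Rojas and T.~Yasuda, \textit{On the behavior of stringy motives under Galois quasi-\'etale covers}, arXiv preprint, 2021.
\bibitem{DH} J.~Denef and K.~Hoornaert, \textit{Newton polyhedra and Igusa's local zeta function}, J. Number Theory \textbf{89} (2001), 31--64.
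\bibitem{DL} J.~Denef and F.~Loeser, \textit{Motivic integration, quotient singularities and the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.
\bibitem{La} J.~Lawrence, \textit{Finite unions of closed subgroups of the $n$-dimensional torus}, in: Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{4}, Amer. Math. Soc., 1991, 433--441.
\bibitem{MZ} D.~Montgomery and L.~Zippin, \textit{A theorem on Lie groups}, Bull. Amer. Math. Soc. \textbf{48} (1942), 448--452.
\bibitem{Ne} B.~H.~Neumann, \textit{On ordered division rings}, Trans. Amer. Math. Soc. \textbf{66} (1949), 202--252.
\bibitem{Sc} J.~Schepers, \textit{Stringy $E$-functions of varieties with $A$-$D$-$E$ singularities}, Manuscripta Math. \textbf{119} (2006), 129--157.
\bibitem{SV} J.~Schepers and W.~Veys, \textit{Stringy $E$-functions of hypersurfaces and of Brieskorn singularities}, Adv. Geom. \textbf{9} (2009), 199--217.
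\bibitem{Ta} N.~Takahashi, \textit{Descending chain condition for stringy invariants}, in: Higher dimensional algebraic geometry, RIMS K\^oky\^uroku Bessatsu \textbf{B24} (2011), 165--178.
\end{thebibliography}}

\end{document}
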